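# Echoes and hidden discontinuous transitions for coupled oscillators with inertia and frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum to all orders the singular unstable manifold expansion of the Kuramoto model with inertia and frustration. The outcome is an amplitude equation with memory, depending on one complex number $c$, and we prove that it becomes exact at onset. Its cubic term gives back the criterion of Barré and Métivier, which predicts a continuous transition when $\operatorname{Re}c<0$. We prove that this criterion can fail: if $|\arg c|<3\pi/4$ and $|c|$ is large enough, arbitrarily weak perturbations produce a finite jump of the order parameter. For Lorentzian frequencies, it fails for every frustration $\pi/3<|\alpha|<\pi/2$ once the inertia is large enough.

---

Synchrony in a population of oscillators may appear gradually or by a jump. For the Kuramoto model [1] with a Gaussian or Lorentzian frequency distribution, the onset is known rigorously to be gradual [2,3]. Inertia, which is needed to describe power grids and Josephson arrays, changes the picture [4]. Barré and Métivier [5] applied Crawford's unstable manifold expansion [6,7] to the model with inertia and frustration. They found a cubic coefficient $c_3$ diverging as $1/\lambda$, where $\lambda$ is the instability rate, and concluded that the order parameter jumps if and only if $\operatorname{Re}c_3>0$.

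This divergence leaves the truncation uncontrolled. The cubic term matters when the amplitude is of order $\lambda$, and the higher terms are then of the same order.

In this letter we keep all of them, and obtain an amplitude equation with a proven error bound (Theorem 1). Its nonlinearity is an echo of the past field. A field whose frequency drifts receives this echo with a shifted phase, so a nonlinearity that damps a steady rotation can amplify a drifting one. We prove that the mean-field dynamics has solutions of this kind, which make the transition discontinuous in an open set of parameters where $\operatorname{Re}c_3<0$ (Theorem 2).

*The model.—* We take the model of [5] with unit friction, in the limit of infinitely many oscillators. An oscillator with natural frequency $\omega$, drawn from a density $g$, obeys

$$m\ddot\theta+\dot\theta=\omega+\operatorname{Im}\big(He^{-i\theta}\big),\qquad m>0. \tag{1}$$

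This flow transports the distribution $F(\theta,v,\omega,t)$, where $v=\dot\theta$. The field is

$$H=Ke^{-i\alpha}Z,\qquad Z=\int e^{i\theta}F\,d\theta\,dv\,d\omega, \tag{2}$$

and the order parameter is $r=|Z|$. The incoherent state is $f^0=g(\omega)\delta(v-\omega)/2\pi$. We compare states frequency by frequency: $\operatorname{dist}(F,F')$ is the $g$-average of the Wasserstein-1 distance between the laws of $(\theta,v)$ at fixed $\omega$.

Since [5], the cubic criterion has been extended to delayed coupling [8]. Stationary branches have been computed by an approximate self-consistent method [9] and, with noise, from linear and cubic response kernels [10]. For $\alpha=0$, Chiba and Medvedev [11] gave a rigorous linear theory and a formal center manifold reduction. These works read the type of the transition from a stationary branch or from one coefficient of a local normal form.

The dispersion relation of $f^0$ is

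$$\chi(p)=\frac{e^{i\alpha}}{K},\qquad \chi(p)=\frac12\int\frac{g(\omega)\,d\omega}{(p-i\omega)\,[1+m(p-i\omega)]}, \tag{3}$$

continued analytically from $\operatorname{Re}p>0$. We make two assumptions throughout.

i) The density $g$ is analytic in a strip $|\operatorname{Im}\omega|\le b$, where $|g|\le C/(1+|\omega|^2)$. It need not be even.

ii) At $K=K_c$, Eq. (3) has exactly one root in $\operatorname{Re}p\ge0$. This root is simple and equal to $i\Omega$, with $\Omega$ real and $g(\Omega)>0$.

For $K$ near $K_c$ we write the root as $\lambda+i\Omega_K$. The onset is governed by

$$c=-\frac{m\,g(\Omega)}{\chi'(i\Omega)}. \tag{4}$$

The quantity $\operatorname{Re}(e^{i\alpha}/\Lambda')$, whose sign is the criterion of [5], equals $\operatorname{Re}c/(mg(\Omega)K_c)$.

*Unstable manifold to all orders.—* In a weak and slow field, the resonant oscillators move at leading order as if they had no inertia. Their flow from time $s$ to time $t$ is then a Möbius map $\Phi_{ts}$ [12,13], generated by

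$$\dot w=i\omega w+\tfrac12\big(H-\bar Hw^2\big). \tag{5}$$

With $z_s(\omega)=\Phi_{s,-\infty}(0)$, define

$$\mathcal N[H](t)=\frac14\int_{-\infty}^t ds\,H(s)^2\int_{\mathbb R}d\omega\;\Phi_{ts}'(0)\,\bar z_s . \tag{6}$$

Appendix A.3 gives the precise meaning of these integrals. The functional $\mathcal N$ contains no parameter, and its expansion in $H$ starts with

$$\mathcal N_3[H](t)=\frac\pi4\int_0^\infty H(t-\tau)^2\,\bar H(t-2\tau)\,d\tau . \tag{7}$$

**Theorem 1.** *The equation*

$$\frac{dA}{dT}=A+c\,\mathcal N[A] \tag{8}$$

*has a unique solution with $A=e^T+O(e^{3T})$ as $T\to-\infty$, defined on a maximal interval $T<T_*\le\infty$. Fix $T_0<T_*$. For $K$ close to $K_c$ with $\lambda>0$, Eqs. (1)–(2) have a solution that tends exponentially to $f^0$ as $t\to-\infty$ and satisfies*

$$H(t)=\lambda e^{i\Omega_Kt}\Big[A(\lambda t)+O\big(|K-K_c|^{1/2}\big)\Big]$$

*uniformly for $\lambda t\le T_0$.*

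As a check, we recover $c_3$. For $H\propto e^{\lambda t}$ in the rotating frame, $\mathcal N_3=\pi|H|^2H/(16\lambda)$. The coordinate used in [5] is the projection on the unstable eigenvector, which also counts the echoes not yet emitted. To cubic order it corresponds to

$$H+c\int_t^\infty e^{-\lambda(t'-t)}\,\mathcal N_3[H\mathbf 1_{\le t}](t')\,dt'=H+\frac{\pi c}{32\lambda^2}|H|^2H .$$

In this coordinate the cubic coefficient is $\pi c/(8\lambda)$. After conjugation and rescaling by $2\pi K$, it becomes $\pi^3K^2\bar c/(2\lambda)$, which is exactly the $c_3$ of [5].

*Discussion.—* We call the transition *discontinuous* if there is $r_0>0$ such that, for every $\varepsilon>0$ and all $K$ close enough to $K_c$, the value $r=r_0$ is reached in each of two ways:

- by free evolution from some initial condition with $\operatorname{dist}(F,f^0)<\varepsilon$;
- from $f^0$ itself, when some external field with $\int|H_{\rm ext}|\,dt<\varepsilon$ is added to $H$ for a finite time.

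A supercritical cubic equation cannot behave in this way. Under a forcing $f$, its amplitude starting from zero stays below $(\lambda/|\operatorname{Re}c_3|)^{1/2}+\int|f|\,dt$.

**Theorem 2.** *For each $\beta<3\pi/4$ there is a number $c_\beta$, depending only on $\beta$, such that the transition is discontinuous whenever $|\arg c|\le\beta$ and $|c|\ge c_\beta$. At $K=K_c$, Eqs. (1)–(2) then have a solution such that, as $t\to-\infty$, $\operatorname{dist}(F(t),f^0)=O(|t|^{-1/2})$ and*

$$H(t)=a\,|t|^{-1-i\nu}e^{i\Omega t}\Big[1+O\big(|t|^{-1/8}\big)\Big], \tag{9}$$

*for some $a>0$ and real $\nu$.*

The cubic criterion allows a jump only for $|\arg c|<\pi/2$. The additional $\pi/4$ is a Fresnel phase. The frequency in (9) drifts as $\Omega+\nu/|t|$, so the phase of the integrand in (7) is quadratic at small $\tau$. For large $|\nu|$ this rotates the echo by $\mp\pi/4$.

Cubic equations with memory, and their explosive solutions with a logarithmic phase, are known from formal asymptotics for shear flows [14,15] and plasmas [16]. The form of (9) is borrowed from those works. Our contribution is the functional (6), the error bound, and the construction of true solutions of (1)–(2).

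*Lorentzian frequencies.—* Take $g=1/[\pi(1+\omega^2)]$ and $|\alpha|<\pi/2$. With $q=1+p$ we have $\chi=1/[2q(1+mq)]$. The two roots $q$ of (3) add up to $-1/m$, so at most one has $\operatorname{Re}p\ge0$. The threshold is at $q=1+i\Omega$, where

$$\arctan\Omega+\arctan\frac{m\Omega}{1+m}=-\alpha .$$

This equation has a unique solution, and both assumptions hold. As $m\to\infty$, $\arg q\to-\alpha/2$, so

$$c=\frac{2m\,q^2(1+mq)^2}{\pi|q|^2(1+2mq)}\sim\frac{m^2\,e^{-3i\alpha/2}}{\pi\cos(\alpha/2)}. \tag{10}$$

**Corollary.** *For Lorentzian frequencies and any $|\alpha|<\pi/2$, the transition is discontinuous for all large enough $m$. If $|\alpha|>\pi/3$, this happens although $\operatorname{Re}c_3<0$.*

The jump is due to inertia. For $m=0$, the Ott–Antonsen equation [13] gives $\dot r\le r[(K/K_c)(1-r^2)-1]+|H_{\rm ext}|/2$, so a weak pulse near $K_c$ leaves $r$ small forever.

*Conclusions.—* Near onset, the unstable manifold is described by Eq. (8), and the sign of its cubic coefficient does not decide whether the order parameter can jump.

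Our results have limits. The constant $c_\beta$ is not computed, so nothing here contradicts the continuous transition observed in [5] at moderate inertia. The perturbations in Theorem 2 are tuned to the resonance, and we do not claim that they are typical. In particular, we have not determined for which $c$ the solution of Theorem 1 blows up. It was already noted in [5] that the unstable manifold need not attract nearby orbits.

## Appendix A: Response of the incoherent state

### A.1 Notations

We use the frame rotating at $\Omega_K$ and still write $g$ for the shifted density. The critical root is then $\lambda\ge0$ and the resonance is at $\omega=0$. We may assume $b\le1/(4m)$. Put

$$\hat g(\tau)=\int g\,e^{i\omega\tau}d\omega=O(e^{-b|\tau|}),\qquad k(\tau)=\tfrac12\hat g(\tau)\big(1-e^{-\tau/m}\big)\mathbf 1_{\tau\ge0}.$$

The Laplace transform of $k$ is $\chi$.

We first treat $H$ as a prescribed continuous field on $t\le-L$, with $L\ge1$. It is *admissible*, with constants $0<\eta\le M$, if for $s\le t\le -L$ and $0\le\sigma\le1$

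$$\text{(a)}\ \ |H(t)|\le\epsilon_t:=\frac{\eta}{|t|},\qquad \text{(b)}\ \ \rho_{ts}:=e^{\int_s^t|H|}\le e^M\Big(\frac st\Big)^{1/20},$$

$$\text{(c)}\ \ |H(t)-H(t-\sigma)|\le\eta|t|^{-3/2}.$$

Constants in $\lesssim$ and $O(\cdot)$ depend only on $M$, $m$ and $g$, uniformly for $K$ near $K_c$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $d\omega$. We write $\|f\|_g=\int g|f|\,d\omega\lesssim\|f\|_2$, and $O_g$ for errors in this norm. Brackets $\langle\cdot\rangle$ denote the average at fixed $\omega$.

**Proposition.** *An admissible field drives a solution $F$ of (1) with $\operatorname{dist}(F(t),f^0)\lesssim\eta|t|^{-1/2}$, and*

$$R[H]:=Z-k*H=m\,g(0)\,\mathcal N[H]+O\big(\eta^3|t|^{-5/2}\big). \tag{A1}$$

*On admissible fields with given constants, $R$ is continuous for locally uniform convergence, and the functions $R[H]$ are equicontinuous.*

In A.3–A.5 we assume that $H$ vanishes before some time, at which $F=f^0$. No constant depends on that time, and A.6 removes the assumption.

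We use Gronwall's lemma in the following form. If $0\le f\le f_0+\int^t|H|f$ for each $\omega$, then $f\le f_0+\int^t|H(s)|\rho_{ts}f_0(s)\,ds$. Hence a bound $C|t|^{-j}$ with $j\ge1/4$ on a weighted $L^2$ norm of $f_0$ passes to $f$, up to a factor depending on $M$.

### A.2 Study of the linear part

Condition (2) reads $e^{i\alpha}H/K-k*H=R[H]$. Moving the contour in (3) to $\operatorname{Im}\omega=b$ shows that $\chi=O(|p|^{-2})$ for $\operatorname{Re}p\ge-b/2$. By assumption ii), there is $b'>0$ such that, for $K$ near $K_c$, the only pole of $(e^{i\alpha}/K-\chi)^{-1}$ in $\operatorname{Re}p\ge-b'$ is $\lambda$. Its residue is $\mu=-1/\chi'(\lambda)$.

The inverse Laplace transform is therefore $Ke^{-i\alpha}\delta(\tau)+\mu e^{\lambda\tau}+\ell(\tau)$, with $\ell=O(e^{-b'\tau})$. Define

$$\mathcal T[H]=\mu\int_{-\infty}^te^{\lambda(t-s)}R[H](s)\,ds+Ke^{-i\alpha}R[H]+\ell*R[H]. \tag{A2}$$

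If the integral converges absolutely and $H-\mathcal T[H]$ is a multiple of $e^{\lambda t}$, then (2) holds. Note that $\mu mg(0)=c+O(|K-K_c|)$ and $\lambda=O(|K-K_c|)$.

### A.3 Study of the resonant layer

For $\operatorname{Im}\omega\ge0$, the flow (5) preserves the closed unit disc and is holomorphic in $(w,\omega)$. Moreover

$$\Phi'_{ts}(w)=\exp\Big(i\omega(t-s)-\int_s^t\bar H(\sigma)\Phi_{\sigma s}(w)\,d\sigma\Big). \tag{A3}$$

Write $z_{ts}=\Phi_{ts}(0)$ and $G_{ts}=\Phi'_{ts}(0)=e^{i\omega(t-s)}(1+\Gamma_{ts})$. Let $y_{ts}=\frac12\int_s^te^{i\omega(t-\sigma)}H\,d\sigma$. Then

$$z_{ts}=y_{ts}-\frac12\int_s^te^{i\omega(t-\sigma)}\bar Hz_{\sigma s}^2\,d\sigma,\qquad \Gamma_{ts}=-\int_s^t\bar Hz_{\sigma s}(1+\Gamma_{\sigma s})\,d\sigma. \tag{A4}$$

A single index means $s=-\infty$. For real $\omega$, $\Phi_{ts}$ is an automorphism of the disc, so $|1+\Gamma_{ts}|=1-|z_{ts}|^2\le1$.

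We split the integrand of (6) as

$$G_{ts}\bar z_s=e^{i\omega(t-s)}\bar y_s+Y_{ts},\qquad Y_{ts}=e^{i\omega(t-s)}\big(\bar z_s-\bar y_s+\Gamma_{ts}\bar z_s\big).$$

By Fourier inversion, the first term integrates to $\pi\bar H(2s-t)$. The precise definition of $\mathcal N$ is thus

$$\mathcal N=\mathcal N_3+\mathcal N_5,\qquad \mathcal N_5[H](t)=\frac14\int_{-\infty}^tds\,H(s)^2\int Y_{ts}\,d\omega ,$$

where $\mathcal N_5$ collects all orders from five on.

**Lemma.** *Let $H$ and $\tilde H$ satisfy (a) and (b), and let $\Delta$ denote differences between quantities built from them. Suppose $|\Delta H|\le\varepsilon|t|^{-1-\delta}$ with $|\delta|\le1/4$. Then for $j=3,5$, with constants depending only on $M$,*

$$|\mathcal N_j[H]|\lesssim\eta^j|t|^{-2},\qquad|\Delta\mathcal N_j|\lesssim\eta^{j-1}\varepsilon|t|^{-2-\delta}.$$

*Proof.* The case $j=3$ is immediate from (7). Plancherel's identity gives $\|y_{ts}\|_2\lesssim\eta|t|^{-1/2}$. From (A4), $|z|\le1$ and Gronwall's lemma we obtain in turn

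$$\|z_{ts}\|_2\lesssim\frac{\eta}{|t|^{1/2}},\quad\|\Gamma_{ts}\|_2\lesssim\frac{\eta^2}{|t|^{1/2}},\quad\|z_t-y_t\|_1\lesssim\frac{\eta^3}{|t|},\quad\|Y_{ts}\|_1\lesssim\frac{\eta^3}{|t|}. \tag{A5}$$

Subtracting the equations (A4) for the two fields gives

$$|\Delta z|\le|\Delta y|+\int\big(|\Delta H||z|+|\tilde H||\Delta z|\big),$$

$$|\Delta\Gamma|\le\int\big(|\Delta H||z|+|\tilde H||\Delta z|+|\tilde H||\Delta\Gamma|\big).$$

Hence $\|\Delta z_{ts}\|_2\lesssim\varepsilon|t|^{-1/2-\delta}$ and $\|\Delta\Gamma_{ts}\|_2\lesssim\eta\varepsilon|t|^{-1/2-\delta}$. By Cauchy–Schwarz, $\|\Delta(z_t-y_t)\|_1$ and $\|\Delta Y_{ts}\|_1$ are $\lesssim\eta^2\varepsilon|t|^{-1-\delta}$. Integration over $s$ gives the case $j=5$. ∎

We need three further estimates.

*Concentration near the resonance.* Let $\varpi=\min(1,|\omega|)$, so that $\varpi^2\lesssim\int_0^1|e^{i\omega\sigma}-1|^2d\sigma$. By (a) and (c), a translation by $\sigma\le1$ changes $\tau\mapsto H(s-\tau)\mathbf 1_{\tau>0}$ by $O(\epsilon_s)$ in $L^2$. Plancherel's identity gives $\|\varpi y_s\|_2\lesssim\epsilon_s$, and Gronwall's lemma gives $\|\varpi z_s\|_2\lesssim\epsilon_s$. Using this for one factor $z$ in each term of $Y$,

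$$\|\varpi Y_{ts}\|_1\lesssim\eta^3|t|^{-3/2}. \tag{A6}$$

*Distance to free rotation.* For real $\omega$,

$$\Phi_{ts}(w)=z_{ts}+\frac{G_{ts}w}{1+\bar z_{ts}wG_{ts}/|G_{ts}|}.$$

The maximum of $|\Phi_{ts}'|$ on the circle is $(1+|z_{ts}|)/(1-|z_{ts}|)$, which is at most $\rho_{ts}$ by (A3). The denominator above thus has modulus at least $1/\rho_{ts}$. With $d_{ts}=|z_{ts}|+|\Gamma_{ts}|$, it follows that

$$\|\Phi_{ts}(w)-e^{i\omega(t-s)}w\|_{C^2(|w|=1)}\lesssim\rho_{ts}^3d_{ts},\qquad\|d_{ts}\|_g\lesssim\eta|t|^{-1/2}. \tag{A7}$$

*Holomorphic terms.* As in [13], the $g$-integral of a bounded function holomorphic in $0\le\operatorname{Im}\omega\le b$ can be moved to the line $\operatorname{Im}\omega=b$. On this line, (A4), (A3) and the derivative of (A3) give, for $|w|\le1$,

$$|z_t|\lesssim\epsilon_t,\quad|z_t-y_t|\lesssim\epsilon_t^3,\quad|\Phi'_{ts}|\le\rho_{ts}e^{-b(t-s)},\quad|\Phi''_{ts}|\lesssim\epsilon_t\rho_{ts}^2e^{-b(t-s)}. \tag{A8}$$

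### A.4 Elimination of the velocity

Set $U=m(v-\omega)$, $\varphi=\theta+U$ and $\zeta=e^{i\varphi}$. Equation (1) becomes

$$\dot\varphi=\omega+J,\qquad\dot U=-U/m+J,\qquad J=\operatorname{Im}(H\bar\zeta e^{iU}). \tag{A9}$$

In particular $|U|\le m\epsilon_t$. Thus $\zeta$ solves (5) with an additional term $i\zeta E$, where

$$E=\sin U\,\operatorname{Re}(H\bar\zeta)+(\cos U-1)\operatorname{Im}(H\bar\zeta)=O(\epsilon_t^2).$$

Define

$$B=\int_0^\infty e^{(i\omega-1/m)\sigma}H(t-\sigma)\,d\sigma,\qquad B_2=\int_0^\infty e^{(2i\omega-1/m)\sigma}(BH)(t-\sigma)\,d\sigma,$$

and $U_1=\operatorname{Im}(B\bar\zeta)$, $U_2=\operatorname{Im}(B_2\bar\zeta^2)$. Differentiation gives

$$(\partial_t+1/m)(U-U_1)=E+J\operatorname{Re}(B\bar\zeta).$$

So $U-U_1=O(\epsilon_t^2)$, and the right side equals $\operatorname{Im}(BH\bar\zeta^2)+O(\epsilon_t^3)$. The same is true of $(\partial_t+1/m)U_2$. Hence $U=U_1+U_2+O(\epsilon_t^3)$, uniformly in real $\omega$.

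It follows that $E=E_2+E_3+O(\epsilon_t^4)$, with

$$i\zeta E_2=\tfrac14\big[BH\zeta^{-1}+(B\bar H-\bar BH)\zeta-\bar B\bar H\zeta^3\big], \tag{A10}$$

$$E_3=U_2\operatorname{Re}(H\bar\zeta)-\tfrac12U_1^2\operatorname{Im}(H\bar\zeta).$$

Likewise

$$e^{i\theta}=\zeta-\tfrac12B+\tfrac12\bar B\zeta^2-\zeta\big(iU_2+\tfrac12U_1^2\big)+O(\epsilon_t^3). \tag{A11}$$

Write $[E_n]_j$ for the coefficient of $\zeta^j$ in $E_n$. Then $[E_n]_j=O(\epsilon_t^n)$, and $[E_2]_j=0$ for odd $j$. These coefficients, and the functions $B$ and $\bar B$, extend holomorphically from real $\omega$ to the strip with bounds of the same order, because $b\le1/(4m)$.

Let $X$ be a function on the circle, and let $P_t[X]$ be the value at $z_t$ of its harmonic extension. This is the average of $X\circ\Phi_{t,-\infty}$ over a uniform phase. Differentiating $X(\Phi_{ts}(\zeta_s))$ in $s$ gives the exact identity

$$\langle X(\zeta_t)\rangle=P_t[X]+\int_{-\infty}^t\big\langle\partial_\varphi(X\circ\Phi_{ts})(\zeta_s)\,E(s)\big\rangle\,ds. \tag{A12}$$

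Since $|\Phi'_{ts}|\le\rho_{ts}$,

$$|\langle X(\zeta_t)\rangle-P_t[X]|\lesssim\eta^2|t|^{-1}\operatorname{Lip}X. \tag{A13}$$

The Poisson measure at $z_t$ is within $O(|z_t|)$ of the uniform one. So (A5) and (A13) give, for fixed $j\ne0$,

$$\operatorname{dist}(F(t),f^0)+\|\langle\zeta_t^j\rangle\|_g\lesssim\eta|t|^{-1/2}. \tag{A14}$$

Now take $X=\zeta^j$ in (A12). Replace $\Phi_{ts}$ by the free rotation using (A7), and the law of $\zeta_s$ by the uniform law using (A14). For $j=1,2,3$ this yields

$$\langle\zeta_t^j\rangle=z_t^j+ij\int_{-\infty}^te^{ij\omega(t-s)}[E_2]_{-j}\,ds+O_g\big(\eta^3|t|^{-3/2}\big). \tag{A15}$$

The integral vanishes for odd $j$.

### A.5 Putting everything together

We average (A11) and integrate against $g$. A contribution is called *negligible* if it is $O(\eta^3|t|^{-5/2})$.

The term $\zeta(iU_2+U_1^2/2)$ has only odd harmonics, with coefficients $O(\epsilon_t^2)$. It is negligible by (A14).

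In $\bar B\langle\zeta^2\rangle$ we insert (A15). The error is negligible. The two explicit terms are holomorphic and $O(\epsilon_t^3)$ on $\operatorname{Im}\omega=b$, so they are negligible too.

By (A12), what is left is

$$\langle\zeta\rangle-\tfrac12B=\big(y_t-\tfrac12B\big)+(z_t-y_t)+\int_{-\infty}^t\big\langle i\zeta\,\Phi'_{ts}(\zeta)\,(E_2+E_3)\big\rangle\,ds+O(\eta^4|t|^{-3}).$$

The first bracket integrates to $k*H$. The second is negligible by (A8).

By (A7) and (A14), the $E_3$ term equals $i\int e^{i\omega(t-s)}[E_3]_{-1}ds+O_g(\eta^4|t|^{-5/2})$. This integral is holomorphic and $O(\epsilon_t^3)$ on $\operatorname{Im}\omega=b$, hence negligible.

The $E_2$ term involves $\langle\Phi'_{ts}(\zeta_s)\zeta_s^j\rangle$ for $j=-1,1,3$. We replace these averages by $P_s[\Phi'_{ts}\zeta^j]$. To bound the error, apply (A15) or its conjugate to the part $e^{i\omega(t-s)}\zeta^j$, and (A13) with (A7) to the rest. The error is

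$$O_g\big(\eta^3|s|^{-3/2}+\eta^3\rho_{ts}^3|s|^{-1}|t|^{-1/2}\big),$$

which is negligible after multiplication by $\epsilon_s^2$ and integration over $s$. The harmonic extensions are

$$P_s[\Phi'_{ts}\zeta^j]=\Phi'_{ts}(z_s)z_s^j\quad(j=1,3),\qquad P_s[\Phi'_{ts}\zeta^{-1}]=\frac{\Phi'_{ts}(z_s)-G_{ts}}{z_s}+G_{ts}\bar z_s.$$

Every term except $G_{ts}\bar z_s$ is holomorphic, and is $O(\epsilon_t\rho_{ts}^2e^{-b(t-s)})$ on $\operatorname{Im}\omega=b$ by (A8). These terms are negligible. Up to negligible errors, we have reached

$$R=\frac14\int_{-\infty}^tds\,H(s)\int d\omega\;g\,B(s)\,\big[e^{i\omega(t-s)}\bar y_s+Y_{ts}\big]. \tag{A16}$$

By (c), $B(s)=mH(s)/(1-im\omega)+O(\eta|s|^{-3/2})$. Therefore

$$|gB(s)-mg(0)H(s)|\lesssim\epsilon_s\varpi+\eta|s|^{-3/2}.$$

By (A5) and (A6), the $Y$ part of (A16) is $mg(0)\mathcal N_5$ plus a negligible error.

In the other part, the $\omega$ integral equals

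$$\frac12\int_0^\infty d\sigma\int_0^\infty d\tau\;e^{-\sigma/m}\,\hat g(t-s+\sigma-\tau)\,H(s-\sigma)\bar H(s-\tau).$$

By (c) and the decay of $\hat g$, replacing the two fields by $H(s)\bar H(2s-t)$ costs $O(\eta^2|s|^{-5/2})$. Extending the $\tau$ integral to $\mathbb R$ then costs $O(\epsilon_s^2e^{-b(t-s)})$. Both errors are negligible in (A16). Since $\int\hat g=2\pi g(0)$, the result is $\pi mg(0)H(s)\bar H(2s-t)$, which produces $mg(0)\mathcal N_3$. This proves (A1).

### A.6 Fields with an infinite past

Let $H_n$ be $H$ multiplied by the cutoff that equals $0$ for $t\le-2n$, equals $1$ for $t\ge-n$, and is linear in between. It is admissible with constants $3\eta$ and $3M$. The Lemma with $\delta=-1/4$ shows that $\mathcal N[H_n]$ converges. This defines $\mathcal N[H]$, and the Lemma extends to the limit.

For $n'>n$, the states driven by $H_n$ and $H_{n'}$ are within $O(n^{-1/2})$ of each other at time $-n$, by (A14). Afterwards they feel the same field. By (A9), the separation $|\Delta\varphi|+|\Delta U|$ of two trajectories grows at most by the factor $\rho_{t,-n}^2\lesssim n^{1/10}$.

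The states therefore converge at rate $n^{-2/5}$, uniformly in $H$. The same comparisons show that the limits do not depend on the choice of cutoff. The limiting state is transported by (1) and satisfies (A1) and (A14). Also, $H\mapsto Z$ is a uniform limit of continuous maps.

Finally, $|Z(t)-Z(t')|\le\int g\min\{2,(|\omega|+M)|t-t'|\}\,d\omega$ and $k\in L^1$. So the functions $R[H]$ are equicontinuous, and the Proposition is proved. ∎

## Appendix B: Unstable manifold

We prove Theorem 1. By its definition, $\mathcal N$ commutes with time translations and with multiplication by a constant phase. Rescaling $\omega$ in (5) also gives

$$\mathcal N[\lambda A(\lambda\,\cdot)](t)=\lambda^2\mathcal N[A](\lambda t). \tag{B1}$$

Put $|A|_T=\sup_{S\le T}e^{-S}|A(S)|$. Suppose that $|A|_{T_0},|\tilde A|_{T_0}\le M_0$, and fix $T\le T_0$. Translate $T$ to $-1$ and use $e^{-\sigma}\le1/(1+\sigma)$. The Lemma applies with $\eta=M_0e^T$ and $\delta=0$, and gives

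$$|\mathcal N[A](T)|\le Ce^{3T},\qquad|\mathcal N[A](T)-\mathcal N[\tilde A](T)|\le Ce^{3T}|A-\tilde A|_T, \tag{B2}$$

with $C=C(M_0,T_0)$. Picard iteration then solves

$$A(T)=e^T+c\int_{-\infty}^Te^{T-S}\mathcal N[A](S)\,dS$$

uniquely, for as long as $A$ stays bounded. This is the first statement.

Now take $M_0=|A|_{T_0}+1$ and $\vartheta=|K-K_c|^{1/2}$. Let $\mathcal K$ be the set of continuous fields $H(t)=\lambda\tilde A(T)$, with $T=\lambda t\le T_0$, such that

$$|\tilde A-A|_T\le2C_1\vartheta\exp(C_1e^{2T}),\qquad|H(t)-H(t-\sigma)|\le\lambda^{3/2}e^T\quad(0\le\sigma\le1).$$

The constant $C_1$ is chosen below. For small $\vartheta$, this set is nonempty, closed and convex, and $|\tilde A|_{T_0}\le M_0$ on it.

After translating $t$ to $-1/\lambda$, the past of such a field is admissible with $\eta=O(e^T)$. By (A1) and (B1),

$$R[H](t)=mg(0)\lambda^2\mathcal N[\tilde A](T)+O(\lambda^{5/2}e^{3T}).$$

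Write $\lambda e^{\lambda t}+\mathcal T[H]=\lambda A^\sharp(T)$. From (A2) and (B2),

$$|A^\sharp-A|_T\le C_1\vartheta+C_1\int_{-\infty}^Te^{2S}|\tilde A-A|_S\,dS\le2C_1\vartheta\exp(C_1e^{2T}).$$

The first inequality fixes $C_1$, which depends only on $M_0$, $T_0$ and the model. By (A2), the increments of the new field over times $\sigma\le1$ are $O(\lambda^2e^T)$.

For small $\vartheta$, the map $H\mapsto\lambda e^{\lambda t}+\mathcal T[H]$ thus sends $\mathcal K$ into itself. By the Proposition, it is continuous with relatively compact image for locally uniform convergence. The Schauder–Tychonoff theorem gives a fixed point, which satisfies (2). Since $\eta=O(e^{\lambda t})$, the corresponding state tends exponentially to $f^0$ in the past. ∎

## Appendix C: The explosive solution

We prove Theorem 2. Here $K=K_c$, so that $\lambda=0$ and $\mu mg(0)=c$.

### C.1 Self-similar profile

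Take $H_0=a|t|^{-1-i\nu}$ with $0<a\le1/40$. By (B1), phase covariance and the Lemma with $M=1$,

$$\mathcal N[H_0]=n(a,\nu)\frac{H_0}{|t|},\qquad n(a,\nu)=\frac\pi4a^2I(\nu)+O(a^4).$$

The error constant is absolute, and

$$I(\nu)=\int_0^\infty W(\tau)\,d\tau,\qquad W(\tau)=(1+\tau)^{-2-2i\nu}(1+2\tau)^{-1+i\nu}.$$

The Lemma with $\delta=-1/4$ shows that $n$ is continuous. The equation $\dot H_0=c\,\mathcal N[H_0]$ reduces to

$$c\,n(a,\nu)=1+i\nu. \tag{C1}$$

With $u=\tau/(1+\tau)$ and $x=-\ln(1-u^2)$,

$$I(\nu)=\int_0^\infty e^{-i\nu x}f(x)\,dx,\qquad f=\frac{(1-u)^2}{2u}.$$

The function $f$ is positive, integrable and strictly decreasing. Hence $I(0)>0$ and $\operatorname{Im}I(\nu)<0$ for $\nu>0$. As $I(-\nu)=\overline{I(\nu)}$, the function $I$ never vanishes.

Moreover, $f-e^{-x}/(2\sqrt x)$ has bounded variation, so

$$I(\nu)=\tfrac12\sqrt\pi\,(1+i\nu)^{-1/2}+O(1/|\nu|).$$

Therefore $\Theta(\nu)=\arctan\nu-\arg I(\nu)$ is continuous and odd, and tends to $3\pi/4$ as $\nu\to+\infty$.

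Choose $\nu_0>0$ with $\Theta(\nu_0)>\beta$, and put $a^2=\xi/|c|$. For $|\nu|\le\nu_0$ and bounded $\xi$, Eq. (C1) takes the form

$$\ln\xi=\ln\frac{4|1+i\nu|}{\pi|I(\nu)|}+O(1/|c|),\qquad\Theta(\nu)=\arg c+O(1/|c|).$$

Take $0<\xi_-<\xi_+$ strictly enclosing the range of $4|1+i\nu|/(\pi|I|)$ on $|\nu|\le\nu_0$. For large $|c|$, the residual of each equation has opposite signs on the corresponding pair of sides of $[\xi_-,\xi_+]\times[-\nu_0,\nu_0]$. The Poincaré–Miranda theorem gives a solution. The pair $(ca^2,\nu)$ lies in a compact set depending only on $\beta$.

### C.2 Linearization about the profile

Let $\mathcal Lh=c\int_{-\infty}^tD\mathcal N_3[H_0]h$, and write $h=H_0\psi$. Then

$$\frac{\mathcal Lh}{H_0}=\frac{\pi ca^2}4\int_1^\infty\frac{dx}{x^{2+i\nu}}\int_0^\infty d\tau\,W(\tau)\Big[2\psi\big(x(1+\tau)t\big)+\bar\psi\big(x(1+2\tau)t\big)\Big].$$

In the variable $-\ln|t|$, this is a causal convolution acting on $(\operatorname{Re}\psi,\operatorname{Im}\psi)$. Its matrix kernel is integrable and depends continuously in $L^1$ on $(ca^2,\nu)$.

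Let $\hat{\mathcal L}(p)$ be the Laplace transform of the kernel. The function $\det(1-\hat{\mathcal L})$ is holomorphic for $\operatorname{Re}p>0$ and tends to $1$ at infinity. So some line $\operatorname{Re}p=\delta\in[1/8,1/4]$ contains none of its zeros.

By Wiener's lemma, $1-\mathcal L$ is invertible on functions on $t<0$ with $|t|^\delta\psi$ bounded. Acting on $|t|^\delta\psi$, the inverse is the identity plus an integrable convolution. Invertibility is an open condition, so by compactness $\delta$ can be chosen such that the inverse has norm at most $C_\beta$. Here and below, $C_\beta$ denotes constants depending only on $\beta$.

On the half-line $t\le-L$ we use the norm

$$\|h\|=\sup_{t\le-L}\,(|t|/L)^\delta\,|h/H_0|.$$

Extend $|t|^\delta\psi$ by its final value to $t>-L$, apply the inverse, and restrict to $t\le-L$. Since $\mathcal L$ is causal, this defines a right inverse $\mathcal S$ of $1-\mathcal L$. It satisfies $\|\mathcal S\|\le C_\beta$ for every $L$.

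### C.3 Exact solution

We look for $H=H_0+h$ with $H=\mathcal T[H]$. It suffices to solve

$$h=\mathcal SQ[h],\qquad Q[h]=\mathcal T[H_0+h]-H_0-\mathcal Lh.$$

Let $\mathcal K$ be the set of continuous $h$ with $\|h\|\le\kappa\le1$ and $|h(t)-h(t-\sigma)|\le a|t|^{-3/2}$ for $0\le\sigma\le1$. For large $L$, the field $H_0+h$ is admissible with $\eta=2a$ and $M=1$. From (A1), (A2) and $H_0=c\int_{-\infty}^t\mathcal N[H_0]$,

$$Q[h]=c\int_{-\infty}^t\Big(\mathcal N[H_0+h]-\mathcal N[H_0]-D\mathcal N_3[H_0]h\Big)ds+O(|t|^{-3/2}).$$

The $\mathcal N_3$ part of the integrand is at least quadratic in $h$. The $\mathcal N_5$ part is bounded by the Lemma with $\varepsilon=\kappa aL^\delta$. Using $|c|a^2\le\xi_+$, we get

$$\|\mathcal SQ[h]\|\le C_\beta(\kappa^2+a^2\kappa)+C'L^{-1/2},$$

where $C'$ depends on the model but not on $L$.

Choose first $\kappa$ with $C_\beta\kappa\le1/3$. Next choose $c_\beta$ large enough for C.1 and for $C_\beta a^2\le1/3$. Both choices depend only on $\beta$. Finally take $L$ so large that $C'L^{-1/2}\le\kappa/3$. Then $h^\sharp=\mathcal SQ[h]$ satisfies $\|h^\sharp\|\le\kappa$.

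For the increments, use $h^\sharp=\mathcal Lh^\sharp+Q[h]$ and (A2). Each term either is $O(t^{-2})$ or has a derivative $O(t^{-2})$, uniformly in $L$. So $h^\sharp\in\mathcal K$ for large $L$.

The Proposition and the convolution form of $\mathcal S$ give continuity and compactness, as in Appendix B. The Schauder–Tychonoff theorem provides a fixed point. It solves (1)–(2) on $t\le-L$ and satisfies (9). The bound on $\operatorname{dist}(F,f^0)$ is part of the Proposition.

### C.4 The jump

Let $2r_0=|H(-L)|/K_c>0$, and fix $\varepsilon>0$.

*Free evolution.* Choose $t_1<-L$ with $\operatorname{dist}(F(t_1),f^0)<\varepsilon$. At $K=K_c$, the solution starting from $F(t_1)$ reaches $r=2r_0$ in finite time. On a finite time interval, solutions depend continuously on $K$, by Gronwall's lemma applied to (A9). So the same initial condition reaches $r_0$ for all $K$ near $K_c$.

*Weak pulse.* Let $H_n$ be the truncation of A.6 and $Z_n$ the response it drives. Starting from $f^0$ at $t=-2n$, the external field

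$$H_{\rm ext}=H_n-Ke^{-i\alpha}Z_n$$

produces exactly the total field $H_n$. At $K=K_c$ we have $K_ce^{-i\alpha}\int k=1$, so that

$$H_{\rm ext}=K_ce^{-i\alpha}\Big(\int_0^\infty k(\tau)\big[H_n(t)-H_n(t-\tau)\big]d\tau-R[H_n]\Big)=O(|t|^{-3/2}),$$

uniformly in $n$. As $n\to\infty$, $H_{\rm ext}$ tends pointwise to $H-K_ce^{-i\alpha}Z=0$. By dominated convergence $\int_{-\infty}^{-L}|H_{\rm ext}|\,dt\to0$, while $|Z_n(-L)|\to2r_0$.

Fix $n$ such that the integral is below $\varepsilon/2$ and $|Z_n(-L)|>r_0$. Changing $K$ adds at most $2n|K-K_c|$ to the integral, which therefore stays below $\varepsilon$ for $K$ near $K_c$. ∎
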